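\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\sign}{\operatorname{sign}}

\title{Round fold maps on high-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which closed oriented manifolds of dimension at least
nine admit a round fold map into the plane, assuming that the first
two Whitehead groups of the fundamental group vanish. Such a map
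exists if and only if the symmetric signature lies in a certain
algebraically defined subgroup of the $L$--group. In dimension three,
the same condition singles out the graph manifolds. For simply
connected manifolds of dimension at least seven, the only obstruction
is the signature. For hyperbolic fundamental groups the higher
signatures give further obstructions, and no closed negatively curved
oriented manifold admits a round fold map into the plane.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Let $M$ be a closed connected oriented manifold of dimension
$n \geq 3$. By Levine's elimination of cusps \cite{Le}, there is a
fold map $M \to \R^2$ as soon as the Euler characteristic of $M$ is
even. The existence problem becomes much more delicate when the
position of the singular values is prescribed. The simplest possible
position is a family of disjoint concentric circles, and it leads to
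the \emph{round fold maps} introduced by Kitazawa \cite{Ki1}.

Kitazawa and Saeki \cite{KS1} solved this problem for $n = 3$: round
fold maps into $\R^2$ exist precisely on the graph manifolds. They
also treated maps of $n$--manifolds into $\R^{n-1}$ \cite{KS2}. Both
results use the fact that the regular fibers consist of circles. For
maps of higher dimensional manifolds into the plane, constructions
are known for particular families, such as certain fiber bundles
\cite{Ki2} and certain simply connected $7$--manifolds \cite{Ki3},
but we know of no characterization in the literature.

A round fold map into $\R^2$ induces an open book structure, and in
high dimensions the existence of open books is understood through
the work of Winkelnkemper \cite{Wi} and Quinn \cite{Q} (see also
\cite{R2}). In particular, they always exist in odd dimensions. The
case $n = 3$ shows that round fold maps must satisfy some further
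condition. The purpose of this paper is to find it.

Our first main result, Theorem~\ref{thm1}, gives a necessary and
sufficient condition in terms of the chain complex of the universal
cover and its intersection pairing. Roughly speaking, the pairing
has to vanish on one half of the complex, and to differ there from
its transpose by triangular matrices. The condition depends only on
the symmetric signature, and hence only on the bordism class of $M$
over its fundamental group $\pi$. The theorem applies if $n \geq 9$
and $\Wh_1(\pi) = \Wh_2(\pi) = 0$. The latter hypothesis holds for
every torsion-free group satisfying the $K$--theoretic Farrell--Jones
conjecture.

In Theorem~\ref{thm2} we evaluate the condition. If $\pi$ is trivial
(where $n \geq 7$ suffices) or a right-angled Artin group, it says
that the signature is zero. If $\pi$ is a torsion-free hyperbolic
group with torsion-free homology, it says that all higher signatures
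of degree other than one are zero. Finally, Theorem~\ref{thm3} shows
that for $n = 3$ the condition characterizes the graph manifolds.
Thus the theorem of \cite{KS1} and ours are instances of one criterion.

The paper has the following structure. In \S\ref{section2}, we
introduce the algebraic condition, show that it is necessary and
cobordism invariant, and state the main theorems. They are proved in
\S\ref{section3}. Our algebraic setting is that of Ranicki's
asymmetric complexes \cite[Chapters 28--30]{R2}. We construct open
books by Winkelnkemper's method of splitting $M$ into two halves, and
we fit the monodromy to a handle decomposition as in the work of
Shub--Sullivan \cite{SS} and Franks--Shub \cite{FS} on Morse--Smale
diffeomorphisms. The main additional step is to move triangular
matrices out of the extreme degrees, where these methods fail, without
destroying their triangular form. In \S\ref{section4}, we collect some
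consequences.

Manifolds and their maps are understood to be smooth. Chain complexes
are bounded complexes of finitely generated free modules, and singular
chain complexes are tacitly replaced by equivalent complexes of this
kind. We write $X[i]$ for the complex $X$ shifted up by $i$ degrees.

\section{Round fold maps}\label{section2}

Let $M$ be a closed oriented manifold of dimension $n \geq 2$.

\begin{dfn}
A map $f : M \to \R^2$ is a \emph{fold map} if near each singular
point it has the form
$(u, x_1, \ldots, x_{n-1}) \mapsto (u, \pm x_1^2 \pm \cdots \pm x_{n-1}^2)$.
It is \emph{round} if, in addition, it embeds its singular set onto a
family of curves which a diffeomorphism of $\R^2$ carries to circles
centered at the origin.
\end{dfn}

An \emph{open book} on $M$ is a decomposition
$M = E \cup (B \times D^2)$ with a fibration $\theta : E \to S^1$
extending the projection of $\partial E = B \times S^1$. The fibers
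of $\theta$ are the \emph{pages}. We allow the binding $B$ to be
empty. The following description is known (see \cite[\S2]{KS1}
and \cite{SaSa}).

\begin{lem}\label{lem:book}
The manifold $M$ admits a round fold map into $\R^2$ if and only if
it has an open book and a function $G : E \to \R$ with the following
properties. The restriction of $G$ to each page is a Morse function
with distinct critical values, and $\partial E$, if non-empty, is a
regular level on which $G$ is maximal.
\end{lem}

\begin{proof}
Given $f$ whose singular values are circles centered at $0$, let
$B \times D^2$ be the preimage of a small disk around $0$, and put
$\theta = f/|f|$ and $G = -|f|$. Conversely, put $f = (c - G)\theta$
on $E$, where $c > \max G$, and extend it by the projection of
$B \times D^2$ to a disk. The singular values are disjoint graphs over
the angular coordinate.
\end{proof}

Let us now set up the algebra. Let $\pi$ be a group, let
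$R = \Z[\pi]$ with the involution $\bar{g} = g^{-1}$, and put
$\Lambda = R[t, t^{-1}]$. An $R$--complex $X$ with a chain
self-equivalence $u$ defines an object $(X, u)$ of the derived
category of $\Lambda$, namely the mapping cone of
\begin{equation}\label{eq:res}
t - u : X[t, t^{-1}] \longrightarrow X[t, t^{-1}].
\end{equation}
Up to isomorphism, it depends only on the homotopy class of $u$. If
$u$ is an automorphism, then this cone is a free resolution of $X$,
with $t$ acting as $u$.

\begin{dfn}
A chain automorphism is \emph{triangular} if in each degree it is
given, in some basis, by a triangular matrix with diagonal entries
of the form $\pm g$, $g \in \pi$. We denote by $\T$ the class of
objects isomorphic to some $(X, u)$ with $u$ triangular, and we write
$\T[a, b]$ for the subclass where $X$ can be taken to vanish outside
the degrees $a, \ldots, b$. Infinite endpoints are allowed.
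\end{dfn}

Inverses and duals of triangular automorphisms are again triangular.

\begin{lem}\label{lem:T}
\textup{(1)} If $X \to Y \to Z \to X[1]$ is an exact triangle with
$X, Z \in \T[a, b]$, then $Y \in \T[a, b]$.

\textup{(2)} If $a \leq b$, then
$\T[a, \infty) \cap \T(-\infty, b] \subset \T[a, b+1]$.
\end{lem}

\begin{proof}
(1) Take triangular representatives $(X, u)$ and $(Z, v)$. By
\eqref{eq:res}, the connecting morphism is given by an $R$--chain map
$\delta : Z \to X[1]$ and a homotopy $w$ between $u\delta$ and
$\delta v$. Then $Y$ is represented by $X \oplus Z$, with the
differential twisted by $\delta$, and the chain automorphism
$\left(\begin{smallmatrix} u & w \\ 0 & v \end{smallmatrix}\right)$.

(2) Let $Y$ be a triangular representative in degrees
$a, \ldots, c$, and suppose that $c \geq b+2$. Let $Y'$ be its
subcomplex of degrees $< c$ and $V$ its module of degree $c$. Since
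$Y \in \T(-\infty, b]$, it has a $\Lambda$--free resolution in degrees
$\leq b+1$, so the projection $Y \to V[c]$ is zero in the derived
category. Hence $Y' \cong Y \oplus V[c-1]$, and there is an exact
triangle $V[c-2] \to Y \to Y' \to V[c-1]$. As $c - 2 \geq a$, part (1)
gives $Y \in \T[a, c-1]$. We repeat this until $c \leq b+1$.
\end{proof}

We write $C^\vee = C^{n-*}$ for the $n$--dual of an $R$--complex $C$.
A \emph{duality complex} of dimension $n$ is a complex $C$ with a
sesquilinear pairing $\beta : C_i \times C_{n-i} \to R$ such that
$x \mapsto \beta(x, \cdot)$ is a chain equivalence $C \to C^\vee$.
No symmetry is required. The transpose is
$\beta^T(x, y) = (-1)^{|x||y|}\overline{\beta(y, x)}$. Two duality
complexes are \emph{equivalent} if a chain equivalence carries one
pairing to the other up to homotopy.

\begin{dfn}
An \emph{algebraic page} of $(C, \beta)$ is a subcomplex $D$, with
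$C/D$ free and $\beta(D, D) = 0$, such that both maps
$$\lambda, \rho : D \to (C/D)^\vee, \qquad
\lambda(x) = \beta(x, \cdot), \quad \rho(x) = \beta^T(x, \cdot),$$
are chain equivalences. Its \emph{monodromy} is $\lambda^{-1}\rho$.
We put $\mathcal{A}(D) = (D, \lambda^{-1}\rho)$, which is also the
mapping cone of $t\lambda - \rho$. A duality complex is \emph{round}
if it is equivalent to one having an algebraic page $D$ with
$\mathcal{A}(D) \in \T$.
\end{dfn}

Suppose that we are only given a chain map $D \to C$ and a
null-homotopy of the induced pairing on $D$. We may replace $C$ by
the mapping cylinder, extend the null-homotopy to $C$, and subtract
its coboundary from $\beta$. This gives a subcomplex on which the
pairing vanishes. We pass freely between the two descriptions.

For a map $c : M \to B\pi$, let $C(\cdot)$ denote the chains of the
induced $\pi$--covering over subsets of $M$. If no map is specified,
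then $\pi = \pi_1(M)$ and we use the universal covering. Choose a Thom
cocycle for the diagonal of $M \times M$, with coefficients in $R$,
supported close to the diagonal. Evaluating it on cross products gives
the \emph{intersection pairing} $\beta$, which makes $C(M)$ a duality
complex. It vanishes on chains whose supports are not close to each
other, and so induces the Poincar\'e--Lefschetz duality pairings for
subsets of $M$. By the uniqueness of the Thom class, $\beta^T$ is
homotopic to $\beta$ through a homotopy with the same vanishing
property.

\begin{lem}\label{lem:nec}
Let $F$ be a page of an open book on $M$. Then $C(F)$ is an algebraic
page, and $\mathcal{A}(C(F)) \cong (C(F), h)$, where $h$ is the
geometric monodromy, lifted to the covering by following the pages
around. If $M$ admits a round fold map into $\R^2$, then $C(M)$ is
round for every map $M \to B\pi$.
\end{lem}

\begin{proof}
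Let $\phi$ be a diffeomorphism of $M$, isotopic to the identity, which
turns the pages through a small angle. We use the homotopic pairing
$\beta(\phi x, y)$, which vanishes on $C(F)$. Up to homotopy,
$\lambda$ and $\rho$ are the two push-offs
$\phi^{\pm 1} : C(F) \to C(M \setminus F)$ followed by the duality
$C(M \setminus F) \simeq C(M, F)^\vee$. Both push-offs are homotopy
equivalences, and for the appropriate orientation of $S^1$ they differ
by $h$.

For a round fold map, take $G$ as in Lemma~\ref{lem:book} with
critical values independent of the page, and choose regular values
separating them. We may choose $h$ to preserve the corresponding
sublevel sets $F_i$ of $F$. The homology of $C(F_i, F_{i-1})$ is a
single copy of $R$, which is the sum of the local groups $\Z$ at the
lifts of one critical point. Since $h$ permutes these lifts, it acts
as some $\pm g$. Now apply Lemma~\ref{lem:T}~(1).
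\end{proof}

Let $L^n(R)$ be the cobordism group of $n$--dimensional symmetric
Poincar\'e complexes over $R$, with no restriction on the degrees in
which they are non-zero. Each such complex has an underlying duality
complex. The class $\sigma^*(M) \in L^n(R)$ of $C(M)$ is the
\emph{symmetric signature}. It depends only on the class of $M$ in
the oriented bordism group $\Omega_n(B\pi)$ \cite{R1}.

\begin{lem}\label{lem:cob}
A symmetric Poincar\'e complex cobordant to a round one is round.
\end{lem}

\begin{proof}
Let $(C, \beta)$ be cobordant to $(C_0, \beta_0)$, and let $D_0$ be an
algebraic page of the latter with $\mathcal{A}(D_0) \in \T$. The dual
complex $L$ of the cobordism comes with maps $a : L \to C$ and
$b : L \to C_0$ and a homotopy $a^*\beta \simeq b^*\beta_0$. Passing
to equivalent data, we may assume that $b$ is surjective with free
kernel $K$, that $a$ is an inclusion with free quotient, and that
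$\beta|_L = b^*\beta_0$. Then $\beta$ and $\beta^T$ induce two maps
$K \to (C/L)^\vee$. These are equivalences by Poincar\'e--Lefschetz
duality for the cobordism, and they are homotopic because the
cobordism is symmetric.

Put $D = b^{-1}(D_0)$. Then $\beta(D, D) = 0$, and both $\lambda$ and
$\rho$ map the exact sequence $0 \to K \to D \to D_0 \to 0$ to
$$0 \to (C/L)^\vee \to (C/D)^\vee \to (C_0/D_0)^\vee \to 0.$$
Therefore $D$ is an algebraic page, and $\mathcal{A}(D)$ is an
extension of $\mathcal{A}(D_0)$ by $(K, \id)$. It lies in $\T$ by
Lemma~\ref{lem:T}~(1).
\end{proof}

Sums and negatives of round complexes are round. Thus the round
symmetric Poincar\'e complexes are exactly the representatives of a
subgroup
$$L^n_{\mathrm{rd}}(\pi) \subset L^n(\Z[\pi]).$$

\begin{ex}\label{ex:sign}
Complex conjugation on $\C P^2$ preserves the Morse function
$(|z_1|^2 + 2|z_2|^2)/|z|^2$, so its mapping torus $Q$ admits a round
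fold map. The same argument applies to $Q \times (\C P^2)^i$. Now
$L^n(\Z) = \Z, \Z/2, 0, 0$ for $n \equiv 0, 1, 2, 3 \pmod 4$,
detected by the signature and the de Rham invariant \cite{R1}, and
$Q \times (\C P^2)^i$ has non-zero de Rham invariant. Hence every
closed oriented manifold $P$ with $\sign(P) = 0$ has a round complex
over $\Z$. (The signature is zero by definition if
$\dim P \not\equiv 0 \pmod 4$.)

For such a $P$ and any closed oriented manifold $X \to B\pi$, the
complex $C(X \times P)$ over $\Z[\pi]$ is round. Indeed, if $D$ is
an algebraic page for $P$ with monodromy $u$, then $C(X) \otimes D$
is one for $X \times P$. Its monodromy is $\id \otimes u$, because
$\beta^T \simeq \beta$ on $C(X)$.
\end{ex}

We can now state the main results.

\begin{thm}\label{thm1}
Let $M$ be a closed connected oriented $n$--manifold with fundamental
group $\pi$. Suppose that $n \geq 9$ and
$\Wh_1(\pi) = \Wh_2(\pi) = 0$, or that $n \geq 7$ and $\pi$ is
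trivial. Then the following are equivalent.
\begin{enumerate}
\item $M$ admits a round fold map into $\R^2$.
\item $M$ is oriented bordant over $B\pi$ to a manifold, possibly
disconnected or empty, which admits a round fold map into $\R^2$.
\item $\sigma^*(M) \in L^n_{\mathrm{rd}}(\pi)$.
\item $C(M)$ is round.
\end{enumerate}
\end{thm}

For $c : M \to B\pi$, let $\mathcal{L}_j(M) \in H_j(\pi; \Q)$ be the
component of degree $j$ of $c_*(L(M) \cap [M])$, where $L(M)$ is the
Hirzebruch class. These classes record the higher signatures, and
$\mathcal{L}_0(M) = \sign(M)$.

\begin{thm}\label{thm2}
Let $M$ be a closed connected oriented $n$--manifold with fundamental
group $\pi$.
\begin{enumerate}
\item Suppose that $\pi$ is trivial and $n \geq 7$, or that $\pi$ is a
right-angled Artin group \textup{(}for example, free or free
abelian\textup{)} and $n \geq 9$. Then $M$ admits a round fold map
into $\R^2$ if and only if $\sign(M) = 0$.
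\item Suppose that $\pi$ is a torsion-free hyperbolic group with
torsion-free integral homology and $n \geq 9$. Then $M$ admits a round
fold map into $\R^2$ if and only if $\mathcal{L}_j(M) = 0$ for all
$j \neq 1$.
\end{enumerate}
\end{thm}

As in \cite{KS1}, we count connected sums of graph manifolds as graph
manifolds.

\begin{thm}\label{thm3}
Let $N$ and $P$ be closed connected oriented manifolds with
$\dim N = 3$ and $\sign(P) \neq 0$. Then the following are equivalent.
\begin{enumerate}
\item $N$ is a graph manifold.
\item $\sigma^*(N) \in L^3_{\mathrm{rd}}(\pi_1(N))$.
\item $N \times P$ admits a round fold map into $\R^2$.
\end{enumerate}
\end{thm}

\section{Proofs}\label{section3}

We begin with Theorem~\ref{thm1}. Starting from a round complex, we
will improve its algebraic page, realize that page by an open book,
and then construct the function $G$ of Lemma~\ref{lem:book}. Put
$k = \lfloor n/2 \rfloor$.

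\begin{lem}\label{lem:half}
A round duality complex is equivalent to a complex $(C, \beta)$ having
an algebraic page $D$ such that $D$ lies in degrees $\leq k$, the
quotient $C/D$ lies in degrees $\geq n-k$, and
$\mathcal{A}(D) \in \T(-\infty, k]$.
\end{lem}

\begin{proof}
Start with any algebraic page $D'$ with $\mathcal{A}(D') \in \T$.
Replacing $D'$ and $C/D'$ by equivalent complexes, we may assume that
$(C/D')^\vee = D'$, $\lambda \simeq \id$ and $\rho \simeq u$, where
$u$ is a triangular automorphism. The maps $\lambda$ and $\rho$ are
the two off-diagonal blocks of $\beta$. Homotopies of these blocks can
be prescribed independently, and they extend to a homotopy of $\beta$
which is zero on $D' \times D'$. So we may assume that
$\lambda = \id$ and $\rho = u$.

Now $\beta$ is non-singular in each degree, and the formula
$$\beta^T(x, y) = \beta(\tau x, y)$$
defines a chain automorphism $\tau$ of the whole complex $C$. Using
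the formula twice, we get $\beta(\tau x, \tau y) = \beta(x, y)$. The
map $\tau$ restricts to $u$ on $D'$, and hence induces the inverse
dual of $u$ on $C/D'$. Therefore $\tau$ is triangular. Put
$$D = \begin{cases}
C_{\leq k} & \text{if $n = 2k+1$,} \\
C_{\leq k-1} \oplus D'_k & \text{if $n = 2k$.}
\end{cases}$$
This is a $\tau$--invariant subcomplex which equals both its left and
its right annihilator. Hence it is an algebraic page, and its
monodromy is the triangular automorphism $\tau|_D$.
\end{proof}

We use Wall's embedding theorem \cite{W1} in the following form. Let
$K$ be a finite complex of dimension $\leq k$ and $V$ a manifold of
dimension $m \geq \max\{k+3, 6\}$. Then a $(2k-m+1)$--connected map
$K \to V$ is homotopic to a simple homotopy equivalence onto a compact
codimension zero submanifold with handles of index $\leq k$. Such a
submanifold is called a \emph{thickening} of $K$.

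\begin{prop}\label{prop:page}
Let $M$ be as in Theorem~\textup{\ref{thm1}}, and suppose that $C(M)$
is round. Then $M$ has an open book whose page $F$ has only handles of
index $\leq k$, such that $\pi_1(F) \to \pi$ is an isomorphism and
$(C(F), h) \in \T(-\infty, k]$.
\end{prop}

\begin{proof}
Take $D \subset C \simeq C(M)$ as in Lemma~\ref{lem:half}. The
inclusion is $(n-k-1)$--connected, and $n-k-1 \geq \max\{k-1, 3\}$.

\emph{Step 1.} We construct a finite complex $K$ of dimension
$\leq k$, a map $K \to M$, and an equivalence $C(K) \to D$ lifting it
up to homotopy. Start with the $2$--skeleton of $M$, whose chain
complex has a $2$--connected lift to $D$. Suppose that
$3 \leq j \leq k$ and that we have a $(j-1)$--connected lift. Then
$K \to M$ is also $(j-1)$--connected, so
$\pi_j(M, K) \cong H_j(C, C(K))$ by the Hurewicz theorem. Attach
$j$--cells along the images of finitely many generators of
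$H_j(D, C(K))$. The map and its lift extend, and the lift becomes
$j$--connected. At the last stage $j = k$, the mapping cone of the
lift lies in degrees $\leq k$ and has homology only in degree $k$, so
this homology is stably free. We make it free by wedging trivially
mapped $(k-1)$--spheres to $K$, and attach the $k$--cells along a
basis. The lift is then an equivalence.

By Wall's theorem, $K$ has a thickening $A \subset M$. Put
$A' = M \setminus \Int A$ and $V = \partial A$. Since $k \leq n-3$,
the manifolds $A$, $A'$ and $V$ all have fundamental group $\pi$.

\emph{Step 2.} We deform $K$ into $V$ as prescribed by the algebraic
page. Under the duality $C(A, V) \simeq C(M, A') \simeq C(K)^\vee$,
the map $q : C(K) \to C(A, V)$ is adjoint to the intersection pairing
on $C(K)$. The algebraic page therefore supplies a chain null-homotopy
$s$ of $q$.

The pair $(A, V)$ has only cells of dimension $\geq n-k \geq k$. If we
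make $K \to A$ cellular, then the $(k-1)$--skeleton of $K$ maps into
$V$, and the only components of $s$ are
$$C_{k-1}(K) \to C_k(A, V), \qquad C_k(K) \to C_{k+1}(A, V).$$
The cellular chain modules of $(A, V)$ are the relative homotopy
groups of its successive skeleta. So we can move the cells of $K$ of
dimensions $k-1$ and $k$ by a cellular homotopy which induces $s$.
After that, each $k$--cell has zero cellular chain, and can be
compressed into $V$ within the relative $k$--skeleton. We obtain a
homotopy from $K \to A$ to a map $K \to V$ which realizes $s$.

The resulting map $C(K) \to C(A')$, taken together with the identity
of $C(M)$, induces on mapping cones the map $C/D \to D^\vee$ given by
$\beta$. This is an equivalence. Hence both $K \to A$ and $K \to A'$
are homotopy equivalences.

\emph{Step 3.} The map $K \to V$ is a homotopy section of the
$3$--connected map $V \to A$, so it is $2$--connected. Since
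$2k - (n-1) + 1 \leq 2$ and $k \leq n-4$, Wall's theorem gives a
thickening $F \subset V$. The manifold $F' = V \setminus \Int F$ also
has fundamental group $\pi$. Therefore $A$ and $A'$ are both relative
$h$--cobordisms from $F$ to $F'$. As $\Wh_1(\pi) = 0$, they are
products, and they fit together to form an open book with page $F$.

In the product structure on $A$, the homotopy of Step~2 can be
deformed to the one which pushes a middle page onto $F$. Thus the
null-homotopy of the intersection pairing used in Lemma~\ref{lem:nec}
agrees with $s$, and $(C(F), h) \cong \mathcal{A}(D)$.
\end{proof}

\begin{prop}\label{prop:fit}
An open book as in Proposition~\textup{\ref{prop:page}} carries a
function $G$ as in Lemma~\textup{\ref{lem:book}}.
\end{prop}

\begin{proof}
Put $d = n-1 = \dim F$ and $B = \partial F$. Since $d - k \geq 3$, the
inclusion $B \to F$ is $2$--connected. We may assume that $h$ is the
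identity on a collar $U$ of $B$. Its lift is then the identity over
$U$, because the meridians of the binding are contractible in $M$.

\emph{Step 1: the range of degrees.} Let $F_0 \subset \Int U$ be the
product of an interval with the union of the handles of index
$\leq 2$ in a handle decomposition of $B$. Then
$W = F \setminus \Int F_0$ is a cobordism from
$\partial_0 W = \partial F_0$ to $B$, and $W$ and both of its ends
have fundamental group $\pi$. Consider
$Y = C(F, F_0) \simeq C(W, \partial_0 W)$ as a $\Lambda$--complex,
with $t$ acting as $h$. It is the middle term of two exact triangles,
$$C(F) \to Y \to C(F_0)[1], \qquad C(U, F_0) \to Y \to C(F, U).$$
The action on $C(F_0)$ is trivial and $k \geq 3$, so the first one
gives $Y \in \T(-\infty, k]$. In the second one, $C(U, F_0)$ has
trivial action and lies in degrees $\geq 3$, while
$C(F, U) \in \T[d-k, \infty)$ by Poincar\'e duality. This gives
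$Y \in \T[3, \infty)$. By Lemma~\ref{lem:T}~(2), $Y$ has a triangular
representative $(X, u)$ in degrees $3, \ldots, k+1$.

If $n \geq 9$, then $k + 1 \leq d-3$. If $n = 7$ or $8$, then
$R = \Z$ and $k = d-3$. In this case, note that
$\partial : X_{k+1} \to X_k$ is split injective, since $X$ is
equivalent to a complex in degrees $\leq k$. We replace these two
modules by the cokernel. There $u$ has only the eigenvalues $\pm 1$,
so it is triangular in a suitable basis. In all cases, $X$ now lies in
degrees $3, \ldots, d-3$.

\emph{Step 2: the handles.} We claim that $(W, \partial_0 W)$ has a
handle decomposition whose based chain complex is $X$, identified with
$Y$ by the given equivalence. The cobordism is $2$--connected relative
to each end, so it has a decomposition with indices $3, \ldots, d-3$
(see \cite{W2}, or \cite{Sm} for trivial $\pi$). Let $X'$ be its chain
complex. Adding to $X$ a sum $Z$ of elementary complexes
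$R \xrightarrow{\id} R$ within this range of degrees, we can make the
equivalence $X \to X'$ surjective. (In degree three this uses
surjectivity on $H_3$.) Its kernel $Z'$ is contractible, so
$X \oplus Z \cong X' \oplus Z'$. After adding more elementary
complexes to both $Z$ and $Z'$, the complex $Z'$ is also a sum of
elementary ones. We create canceling handle pairs for $Z'$. Since
$\Wh_1(\pi) = 0$, after further stabilization the change of basis is
achieved by handle slides and changes of lifts and orientations.
Finally, we cancel the handle pairs of $Z$. This proves the claim.

\emph{Step 3: fitting the monodromy.} Let $e \in X_j$ be the first
basis element in the lowest degree, so that $u(e) = \pm ge$. Let
$\Delta$ be the core of its handle, extended down to $\partial_0 W$,
and let $W_j$ be the union of the bottom collar and the $j$--handles.
We isotope $h$ on $W$, keeping it fixed near $B$ but not on
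$\partial_0 W$.

By general position we may assume that $h(\Delta) \subset W_j$. A
cellular approximation of $h$ relative to $\partial_0 W \cup \Delta$
induces a chain map of the form $u + \partial s + s\partial$ on $X$.
So $h(\Delta)$ represents $u(e) + \partial s(e)$. Slide $h(\Delta)$
over the $(j+1)$--handles according to the chain $-s(e)$. It now
represents $\pm ge$. As $j \geq 3$ and $d-j \geq 3$, the Whitney trick
in $W_j$ makes $h(\Delta)$ meet the cocore of $e$ transversely in a
single point and miss the other cocores. By a further isotopy, we may
assume that $h$ maps the core of $e$ orthogonally onto itself, and
embeds the remaining annulus of $\Delta$ in the bottom collar as a
concordance of $S^{j-1}$ in $\partial_0 W$.

By Hudson's theorem \cite{Hu}, a concordance of codimension at least
three is ambient isotopic to a product, relative to one end. We apply
it relative to the upper end. By the uniqueness of tubular
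neighborhoods, we can then arrange that $h$ acts on a neighborhood
$\Delta \times D^{d-j}$ by an element of $O(j) \times O(d-j)$, and is
a product on a thin collar of $\partial_0 W$. The standard Morse
function with one critical point on a regular neighborhood of
$\partial_0 W \cup \Delta$ is then $h$--invariant.

After the slides, the disk $h(\Delta)$ was moved only within $W_j$.
Hence the track of $\Delta$ under the whole isotopy has cellular chain
$-s(e)$. The new map $h$ therefore induces
$u + \partial s' + s'\partial$ with $s'(e) = 0$. So $s'$ descends to
$X/Re$, where $h$ is thus homotopic to the triangular automorphism
induced by $u$. We remove the regular neighborhood and repeat the
argument with the next handle. Each time, we extend the isotopy of the
lower end over the part already treated by a level-preserving isotopy
supported in a collar.

We start this process with any Morse function on $F_0$ which is
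maximal on the boundary and has distinct critical values. At the end,
we have $F = F_1 \cup (B \times [0, 1])$, and $h$ preserves $F_1$ and a
Morse function with distinct critical values on it. Extend this
function to a function $\gamma$ on $F$ without further critical
points. Then $\gamma$ and $\gamma \circ h$ differ only in the interior
of $B \times [0, 1]$, where neither has a critical point.

\emph{Step 4: the last collar.} If $\pi$ is trivial, then Cerf's
theorem \cite{Ce}, for $\dim B \geq 5$, joins $\gamma$ to
$\gamma \circ h$ through functions without critical points in this
collar. In general, $\dim B \geq 7$ and $\Wh_2(\pi) = 0$. By Hatcher
and Wagoner \cite[Part~I, Chapter~VI]{HW}, the vanishing of the
obstruction in $\Wh_2(\pi)$ means that the two functions can be joined
by a path, supported in the collar, whose only events are the birth of
one pair of critical points and then its death. Let $\gamma'$ be a
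function on this path between the two events. Both $\gamma'$ and
$\gamma' \circ h$ arise from $\gamma \circ h$ by a birth of the same
index in the connected collar. By the uniqueness of births
\cite[Chapter~III]{Ce}, they are joined by a path of Morse functions
with distinct critical values, constant outside the collar.

In either case, the path defines the required function $G$ on the
mapping torus of $h$. We have changed $h$ only by isotopies fixed near
$B$, so the open book is unchanged up to diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm1}}]
Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{lem:nec}
and the bordism invariance of $\sigma^*$. Lemma~\ref{lem:cob} shows
that (3) implies (4). Finally, (4) implies (1) by
Propositions~\ref{prop:page} and \ref{prop:fit} and
Lemma~\ref{lem:book}.
\end{proof}

For the other two theorems, we need a way of showing that a complex is
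not round. We use three known facts on a finitely generated group
$\pi$ which is hyperbolic relative to a finite family of subgroups
$\mathcal{H} = \{H_i\}$. An empty family means that $\pi$ is hyperbolic.

\begin{itemize}
\item[(a)] An element of infinite order which is not conjugate into
any $H_i$ lies in a virtually cyclic subgroup which can be added to
$\mathcal{H}$ \cite{Os1}.
\item[(b)] Let $N_i$ be a normal subgroup of $H_i$, and let $\Gamma$
be the quotient of $\pi$ by the normal closure of all the $N_i$. If
the $N_i$ avoid a certain finite set of non-trivial elements, then
$\Gamma$ is hyperbolic relative to $\{H_i/N_i\}$ \cite{Os2}, and
$H_*(\pi, \mathcal{H}; \Q) \to H_*(\Gamma, \{H_i/N_i\}; \Q)$ is an
isomorphism \cite{PS}.
\item[(c)] If $\Gamma$ is hyperbolic and the symmetric signature of
$M \to B\Gamma$ vanishes in $L^n(\C[\Gamma])$, then all its higher
signatures vanish. This follows from the rational injectivity of the
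assembly map $K_*(B\Gamma) \to K_*(C^*_r\Gamma)$ \cite{CM, KaS}.
\end{itemize}

\begin{prop}\label{prop:obs}
Let $\pi$ be as above, with every $H_i$ residually finite. Let $M$ be
a closed oriented manifold with a map to $B\pi$ for which $C(M)$ is
round. Then $\sign(M) = 0$, and for $j \geq 2$ the class
$\mathcal{L}_j(M)$ lies in the image of $\bigoplus_i H_j(H_i; \Q)$.
\end{prop}

\begin{proof}
Let $D$ be an algebraic page with triangular monodromy $u$, whose
diagonal entries are $\pm g_1, \ldots, \pm g_r$. Suppose that
$\pi \to \Gamma$ is a homomorphism under which every $g_l$ has finite
order. We claim that the symmetric signature vanishes over
$\C[\Gamma]$.

As in the definition of the Levine--Tristram signatures, consider
$\beta_z = z\beta + \bar{z}\beta^T$ for $z \in \C$ with
$z + \bar{z} = 1$. This pairing is strictly hermitian and homotopic to
$\beta$. Since $2$ is invertible, it represents the symmetric
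signature. It vanishes on $D$, and the induced map
$D \to (C/D)^\vee$ is homotopic to $\lambda(z + \bar{z}u)$. Choose $z$
so that $z/\bar{z}$ is not a root of unity. Then every
$z \pm \bar{z}g_l$ is invertible in $\C[\Gamma]$, and so is the
triangular matrix $z + \bar{z}u$. Thus $D$ gives a null-cobordism, as
claimed. Taking $\Gamma$ trivial, we get $\sign(M) = 0$.

By (a), we may enlarge $\mathcal{H}$ by virtually cyclic groups until
every $g_l$ has finite order or is conjugate into a member of
$\mathcal{H}$. The new members are residually finite and have no
rational homology in degrees $\geq 2$. By residual finiteness, we can
apply (b) with each $N_i$ of finite index. Then $\Gamma$ is hyperbolic
relative to finite groups, hence hyperbolic, and all the $g_l$ have
finite order in it. By the claim and (c), the image of
$\mathcal{L}_j(M)$ in $H_j(\Gamma; \Q)$ is zero. By (b), its image in
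$H_j(\pi, \mathcal{H}; \Q)$ is zero as well, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm2}}]
The conditions are necessary by Lemma~\ref{lem:nec} and
Proposition~\ref{prop:obs}, applied in case (1) to the trivial group.

Conversely, $\Wh_1(\pi)$ and $\Wh_2(\pi)$ vanish for torsion-free
hyperbolic groups \cite{BLR} and for torsion-free CAT(0) groups
\cite{We}, which include the right-angled Artin groups. So
Theorem~\ref{thm1} applies. In all our cases, $B\pi$ is a finite
complex with torsion-free homology. By Conner and Floyd
\cite[\S18]{CF}, any homogeneous basis of $H_*(\pi; \Z)$ is
represented by closed oriented manifolds $X_i \to B\pi$, and any such
representatives form a basis of $\Omega_*(B\pi)$ over $\Omega_*$. Take
$X_0$ to be a point and write
$$[M] = \sum_i\, [X_i \times P_i].$$
A term has a round complex if $\sign(P_i) = 0$, by
Example~\ref{ex:sign}. It also has one if $X_i$ is a torus of positive
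dimension, by Lemmas~\ref{lem:book} and \ref{lem:nec}.

In case (1), we can take every $X_i$ other than $X_0$ to be one of the
tori of the Salvetti complex. Then $\sign(P_0) = \sign(M) = 0$. In
case (2), take the $1$--dimensional $X_i$ to be circles. Suppose that
$\sign(P_i) \neq 0$ for some $X_i$ of dimension $j \neq 1$, and choose
$j$ maximal. Then
$$\mathcal{L}_j(M) = \sum_{\dim X_i = j} \sign(P_i)[X_i] \neq 0,$$
contrary to the assumption. Thus in both cases all the terms have
round complexes, and $\sigma^*(M) \in L^n_{\mathrm{rd}}(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm3}}]
A graph manifold $N$ admits a round fold map by \cite{KS1}, which
gives (2). Let $G$ be the corresponding function, and let $G_P$ be a
Morse function on $P$ with distinct critical values. For small
$\varepsilon > 0$, the function $G + \varepsilon G_P$, with its second
term cut off near the binding, satisfies the conditions of
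Lemma~\ref{lem:book} on the product open book. This gives (3).

Suppose now that $N$ is not a graph manifold. By geometrization, it
has a prime summand $N_0$ with a hyperbolic piece in its torus
decomposition. Then $N_0$ is aspherical, and there is a map
$N \to N_0$ of degree one. The group $\pi = \pi_1(N_0)$ is hyperbolic
relative to the fundamental groups $H_i$ of the maximal connected
unions of Seifert pieces and of the remaining tori of the
decomposition \cite{Da}. These groups are residually finite \cite{He}.
They belong to tori or to aspherical $3$--manifolds with non-empty
boundary, so $H_3(H_i; \Q) = 0$. On the other hand,
$$\mathcal{L}_3(N) = [N_0] \neq 0, \qquad
\mathcal{L}_3(N \times P) = \sign(P)[N_0] \neq 0.$$
By Proposition~\ref{prop:obs}, neither $C(N)$ nor $C(N \times P)$ is
round over $\Z[\pi]$. Roundness is preserved by change of group, so
(2) and (3) both fail.
\end{proof}

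\section{Corollaries and examples}\label{section4}

The definition of a round fold map uses the smooth structure, whereas
condition (4) of Theorem~\ref{thm1} does not. So we have the following.

\begin{cor}
Among the manifolds satisfying the hypotheses of
Theorem~\textup{\ref{thm1}}, the existence of a round fold map into
$\R^2$ depends only on the homotopy type.
\end{cor}

Theorem~\ref{thm2}~(1) covers all simply connected $7$--manifolds,
some of which were treated in \cite{Ki3}. More generally, it gives the
following strengthening of Winkelnkemper's open book theorem \cite{Wi}.

\begin{cor}
A closed simply connected manifold of dimension $n \geq 7$ admits a
round fold map into $\R^2$ if and only if it admits an open book. This
is always the case if $n \not\equiv 0 \pmod 4$.
\end{cor}

\begin{proof}
By \cite{Wi}, such a manifold admits an open book exactly when its
signature is zero.
\end{proof}

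For large fundamental groups, the situation is different.

\begin{cor}\label{cor:neg}
Let $M$ be a closed oriented manifold of dimension $n \geq 2$ which
has a map of non-zero degree to a closed oriented negatively curved
manifold. Then $M$ admits no round fold map into $\R^2$.
\end{cor}

\begin{proof}
The target is $B\pi$ for a hyperbolic group $\pi$, and
$\mathcal{L}_n(M)$ is a non-zero multiple of its fundamental class.
Apply Lemma~\ref{lem:nec} and Proposition~\ref{prop:obs}.
\end{proof}

Kitazawa \cite{Ki3} asked whether every open book is induced by a
round fold map. By Corollary~\ref{cor:neg} and \cite{Q}, in every odd
dimension $n \geq 3$ there are manifolds which have open books, none
of which is so induced.

\begin{ex}
The fundamental group alone does not decide the matter. Let $N$ be a
closed oriented hyperbolic manifold, and suppose that
$\dim N + 2m \geq 9$. Then $N \times \C P^m$ admits a round fold map
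into $\R^2$ if and only if $m$ is odd. For odd $m$ this follows from
Example~\ref{ex:sign} and Theorem~\ref{thm1}, and for even $m$ from
Proposition~\ref{prop:obs}.
\end{ex}

The roundness of $C(M)$ is a necessary condition in all dimensions and
for all fundamental groups. We have not proved that it is sufficient
for $4 \leq n \leq 6$, for $n = 7, 8$ when $\pi$ is non-trivial, or
when $\Wh_1(\pi)$ or $\Wh_2(\pi)$ is non-zero.

\end{document}
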